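\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\CIM}{CIM}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Sparse Causal Discovery is Faster than $2^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Score-based causal discovery on $p$ variables is a linear optimization problem over the characteristic imset polytope $\CIM_p$.
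Greedy edge-walks on this polytope can stop at local optima, and for twenty years the best general bound for exact search has been $2^p$, up to polynomial factors.
We show that the base $2$ can be lowered whenever the optimal graph has bounded degree.
For every $d$ there are an $\varepsilon>0$ and a deterministic algorithm that, given any decomposable score, finds in time $O((2-\varepsilon)^p)$ a directed acyclic graph (DAG) scoring at least as high as every DAG of maximum degree at most $d$.
No skeleton or superstructure is supplied, and nothing is assumed about the data.
The guarantee extends to DAGs with hubs early in the causal order, and to Erd\H{o}s--R\'enyi DAGs of any constant expected degree.
The proof shows that a greedy choice of parents, with a limit on how often a node may be chosen, rules out all but an exponentially small fraction of the subsets that exact search would visit.
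\end{abstract}

\maketitle

\section{Introduction}
\label{sec: intro}
A directed acyclic graph (DAG) on $[p]\coloneqq\{1,\dots,p\}$ models a system of $p$ random variables in which each variable is generated from its parents.
Observational data can identify such a graph at best up to its \emph{Markov equivalence class} (MEC).
In score-based causal discovery the class is estimated by maximizing a score, usually the Bayesian Information Criterion (BIC), that is a sum of one term for each node and its parents.
This is NP-hard even when the number of parents is bounded \cite{C96}.

Studen\'y, Hemmecke and Lindner \cite{SHL10} expressed the problem as linear optimization over the \emph{characteristic imset polytope} $\CIM_p$, which has one vertex for each MEC.
Linusson, Restadh and Solus \cite{LRS} showed that Greedy Equivalence Search \cite{C02} and its relatives walk along edges of $\CIM_p$, and that the DAGs with a given skeleton $G$ span a face $\CIM_G$.
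Their experiments point to two limitations.
A walk that uses only the known edges can stop before the optimum, and a hybrid method that selects a face by conditional independence tests can select the wrong one.
The usual guarantees for both kinds of method assume faithfulness, which is a demanding condition at finite sample sizes \cite{URBY13}.
The global optimum is consistent under weaker conditions \cite{RU18}, so one would like to know what it costs to reach it.

Dynamic programming over the subsets of $[p]$ reaches it in time $2^pp^{O(1)}$ \cite{KS04, OIM04, SM06}.
As Harviainen, Rychkova and Koivisto note, this bound has stood for two decades \cite{HRK25}.
A smaller base is known when the input includes a \emph{superstructure} of bounded degree, that is, an undirected graph known to contain the skeleton \cite{PIM08}; see also \cite{BHKK12, OS13}.
In that setting most of the discovery has already been done, since each node has only a bounded number of possible neighbors.
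Subexponential algorithms for sparse constraint satisfaction problems appeared in 2026 (see \cite{G26} for a proof and the history), and they have been carried over to covering and ordering problems \cite{KKN26, VO26}.
They need an encoding of the instance whose total width is close to linear.
We know of no published encoding of this kind for an arbitrary table of local scores, and we do not use these results.

In this paper we show that it is enough for the unknown graph to be sparse.
For each fixed $d$ we find, in time $O((2-\varepsilon_d)^p)$, a vertex of $\CIM_p$ that is at least as good as every point of every face $\CIM_G$ with $G$ of maximum degree at most $d$ (Corollary~\ref{cor: cim}).
If the optimum lies on any of these faces, then the vertex we find is a global optimum.
The general statement, Theorem~\ref{thm: main}, holds for arbitrary real local scores and allows some nodes of unbounded degree.
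It does not cover all DAGs of bounded in-degree; the remaining case is described in Section~\ref{sec: discussion}.

The algorithm is developed in Section~\ref{sec: pruning}.
It starts from a known pruning rule: a node can be appended to a partial causal order as soon as its best parent set is available \cite{KZ16}.
This rule gives no exponential saving in the worst case, because all nodes may be waiting for the same parent.
Our main idea is to ban a missing parent once too many nodes have asked for it.
In a sparse graph only a few of those nodes can really be its children.
With the ban in place, almost every subset of $[p]$ offers linearly many greedy moves (Theorem~\ref{thm: few stalled}), and these moves let us steer around the typical subsets (Theorem~\ref{thm: crossing}).
Exchange arguments were used to prune a subset dynamic program for scheduling in \cite{CPPW14}, and our use of many interchangeable moves to avoid typical subsets follows the representation method of \cite{N16}.

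Section~\ref{sec: consequences} gives consequences for recovering the true MEC, for the random graphs used in the simulations of \cite{LRS}, and for search in polynomial space.
The two longer proofs are in Appendix~\ref{sec: proofs}.

\section{Preliminaries}
\label{sec: prel}
Let $\GG$ be a DAG on $[p]$.
We write $\pa_\GG(i)$ for the set of parents of $i$.
The \emph{skeleton} of $\GG$ is its underlying undirected graph, and degrees are taken in the skeleton.
A set of nodes is \emph{ancestral} if it contains the parents of each of its members.
Every ancestral set is an initial part of some topological order.
Two DAGs are Markov equivalent exactly when they have the same skeleton and the same induced subgraphs $i\to j\leftarrow l$ \cite{VP90}.

For $S\subseteq[p]$ with $|S|\geq2$, the \emph{characteristic imset} $c_\GG$ of \cite{SHL10} has coordinate
\[
c_\GG(S)\coloneqq\bigl|\{i\in S\colon S\setminus\{i\}\subseteq\pa_\GG(i)\}\bigr|,
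\]
which is $0$ or $1$ by acyclicity.
Two DAGs have the same imset if and only if they are Markov equivalent \cite{SHL10}.
The polytope $\CIM_p$ is the convex hull of all imsets, and $\CIM_G$ is the convex hull of the imsets of DAGs with skeleton $G$.

Our input is a \emph{decomposable score}.
It consists of a list $\PP_i$ of subsets of $[p]\setminus\{i\}$ for each node $i$, with $\emptyset\in\PP_i$, and a real number $s_i(P)$ for each $P\in\PP_i$.
We put $m\coloneqq\sum_i|\PP_i|$.
A DAG is \emph{admissible} if $\pa_\GG(i)\in\PP_i$ for all $i$, and its score is
\[
s(\GG)\coloneqq\sum_{i\in[p]}s_i(\pa_\GG(i)).
\]
The BIC has this form.
So does every linear function $w^Tc_\GG$, with
\begin{equation}
\label{eq: local}
s_i(P)=\sum_{\emptyset\neq T\subseteq P}w(T\cup\{i\}).
\end{equation}
Scores will only be added and compared, and we count each such operation as one step.

A \emph{chain} is a sequence $\emptyset=A_0\subset A_1\subset\dots\subset A_p=[p]$ with $A_t=A_{t-1}\cup\{v_t\}$.
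Its \emph{value} is $\sum_t b_{v_t}(A_{t-1})$, where
\[
b_i(A)\coloneqq\max\{s_i(P)\colon P\in\PP_i,\ P\subseteq A\}.
\]
Giving each $v_t$ a parent set that attains $b_{v_t}(A_{t-1})$ produces an admissible DAG whose score is the value of the chain.
The classical algorithm searches all chains.
It can equally well search those whose sets all belong to a given family.

\begin{lemma}
\label{lem: dp}
Let $\FF$ be a family of subsets of $[p]$ that contains a chain, and suppose that membership in $\FF$ can be tested in time $mp^{O(1)}$.
Then a chain of maximum value in $\FF$ can be found in time $|\FF|\,mp^{O(1)}$.
\end{lemma}

\begin{proof}
Start from $\emptyset$ with value $0$, and process the sets reached in order of size.
From a reached set $A$, try each $i\notin A$.
If $A\cup\{i\}\in\FF$, then it is reached, with the value of $A$ plus $b_i(A)$.
For each reached set keep the largest value, and a predecessor attaining it, in a balanced search tree.
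Only members of $\FF$ are stored, and the predecessors of $[p]$ trace out the desired chain.
\end{proof}

We thus want a small family that contains a good chain.
The next proposition shows that the family has to depend on the score.

\begin{proposition}
\label{prop: oblivious}
Let $p\geq3$.
Suppose that $\FF$ contains a chain of value $\max_\HH w^Tc_\HH$ for every $w$ that is maximized by a DAG of maximum degree at most $3$.
Then $\FF$ contains every set of size at least $2$.
\end{proposition}

\begin{proof}
Take any ordering $v_1,\dots,v_p$, and let $\GG$ have the edges $v_1\to v_3\leftarrow v_2$ and $v_t\to v_{t+1}$ for $3\leq t<p$.
No other DAG is Markov equivalent to $\GG$.
Hence $\GG$ is the unique maximizer for $w(S)\coloneqq2c_\GG(S)-1$.
A chain of maximum value must then follow a topological order of $\GG$, so it contains $\{v_1,\dots,v_t\}$ for every $t\geq2$.
\end{proof}

\section{Greedy Pruning of Exact Search}
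\label{sec: pruning}
Throughout this section we fix integers $k,d\geq1$ and put
\begin{equation}
\label{eq: parameters}
\theta\coloneqq2^{-k-3},\qquad
D\coloneqq\frac{4kd}{\theta},\qquad
h\coloneqq\Bigl\lfloor\frac{\theta^2p}{16k}\Bigr\rfloor,\qquad
\varepsilon\coloneqq\frac{2^{-4k-22}}{k^2d}.
\end{equation}
Thus $\theta\leq1/16$, and $D$ is an integer that is at least $64$.
We first specify the graphs with which the algorithm will compete.

\begin{definition}[Sparse DAG]
\label{def: sparse}
A DAG on $[p]$ is \emph{$(k,d)$-sparse} if there are an ancestral set $C$ with $|C|\leq p/3$ and a set $X$ with $|X|\leq 2^{-k-5}p$ such that
\begin{enumerate}[label=(\arabic*)]
\item every node outside $C\cup X$ has at most $k$ parents;
\item every node outside $C$ has at most $d$ children outside $X$.
\end{enumerate}
\end{definition}

A DAG with in-degrees at most $k$ and out-degrees at most $d$ is $(k,d)$-sparse, with $C=X=\emptyset$.
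The set $C$ accommodates hubs early in the causal order, such as a common cause of all the variables.
The set $X$ accommodates a small fraction of irregular nodes anywhere in the graph.

\begin{definition}[Ready node]
\label{def: ready}
Let $\GG$ be an admissible DAG and $A\subseteq[p]$.
A node $i\notin A$ is \emph{ready} for $A$ with respect to $\GG$ if $b_i(A)\geq s_i(\pa_\GG(i))$.
\end{definition}

A node outside $A$ whose parents lie in $A$ is ready, and a ready node stays ready when other nodes are added to $A$.
A chain that adds a ready node at every step has value at least $s(\GG)$.
We need to recognize many ready nodes without knowing $\GG$.
A node whose best parent set lies in $A$ is certainly ready, but there may be almost no such nodes.

\begin{example}
\label{ex: waiting}
Take an ordering $v_1,\dots,v_p$, write $z=v_p$, and allow all parent sets of size at most $1$.
Let $s_{v_t}(\{v_{t-1}\})=p$ for $t\geq2$, let $s_i(\{z\})=p+1$ for $i\notin\{v_1,z\}$, and let all other local scores be $0$.
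The path $v_1\to\dots\to v_p$ has score $p(p-1)$.
Working backwards from $z$ shows that it is the only DAG in which every node other than $v_1$ has a positive score.
Any other DAG scores at most $(p-2)(p+1)$, so the path is the unique optimum.
Nevertheless, all nodes except $v_1$ and $z$ prefer the parent $z$, which comes last.
\end{example}

Algorithm~\ref{alg: propose} removes this obstacle.
The nodes propose parent sets in turn.
When a node has been requested $D$ times we check whether it is in $A$, and if it is not, we ban it from later proposals.
In Example~\ref{ex: waiting}, if $z\notin A$, then $z$ is banned after $D$ requests and the remaining nodes propose their true parents.

\begin{algorithm}[t]
\caption{Proposals}
\label{alg: propose}
\raggedright
\textbf{Input:} A decomposable score and a set $A\subseteq[p]$.\\
\textbf{Output:} A set $R(A)\subseteq[p]\setminus A$.
\begin{algorithmic}
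\State $Q\gets\emptyset$, $Z\gets\emptyset$, and $\ell(j)\gets0$ for all $j\in[p]$
\For{$i=1,\dots,p$}
  \If{$i\notin Q$}
    \State Let $P_i$ maximize $s_i(P)$ over all $P\in\PP_i$ with $|P|\leq k$ and $P\cap Z=\emptyset$
    \For{$j\in P_i\setminus Q$}
      \State $\ell(j)\gets\ell(j)+1$
      \If{$\ell(j)=D$}
        \State Add $j$ to $Q$, and if $j\notin A$ add $j$ to $Z$
      \EndIf
    \EndFor
  \EndIf
\EndFor
\State \Return $\{i\notin A\colon P_i\text{ is defined and }P_i\subseteq A\}$
\end{algorithmic}
\end{algorithm}

Ties are broken by a fixed order on each list $\PP_i$.
We call $P_i$ the \emph{proposal} of $i$ and $\ell(j)$ the \emph{load} of $j$.
The nodes in $Q$ are \emph{inspected}, and those in $Z=Q\setminus A$ are \emph{banned}.
Each proposal adds at most $k$ to the total load, so at the end of any run
\begin{equation}
\label{eq: loads}
\sum_{j\in[p]}\ell(j)\leq kp
\qquad\text{and}\qquad
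|Z|\leq|Q|\leq\frac{kp}{D}=\frac{\theta p}{4d}.
\end{equation}
The next proposition says that few of the returned nodes fail to be ready, whichever sparse graph we compare with.

\begin{proposition}
\label{prop: ready}
Let $\GG$ be an admissible $(k,d)$-sparse DAG, with $C$ and $X$ as in Definition~\ref{def: sparse}, and let $A\supseteq C$.
Then all but at most $\theta p/2$ nodes of $R(A)$ are ready for $A$ with respect to $\GG$.
\end{proposition}

\begin{proof}
Let $Z$ be the final set of banned nodes.
It is disjoint from $A$, and hence from $C$.
By \eqref{eq: loads}, at most $d|Z|\leq\theta p/4$ nodes outside $X$ have a parent in $Z$.
Also $|X|\leq\theta p/4$.
Let $i\in R(A)$ be a node outside $X$ with no parent in $Z$.
As $i\notin C$, it has at most $k$ parents.
The set of banned nodes only grows, so $\pa_\GG(i)$ was eligible when $P_i$ was chosen.
Therefore $b_i(A)\geq s_i(P_i)\geq s_i(\pa_\GG(i))$.
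\end{proof}

\begin{definition}[Stalled set]
\label{def: stalled}
A set $A\subseteq[p]$ is \emph{stalled} if $|R(A)|<2\theta p$.
\end{definition}

This notion depends only on the score and can be tested by running Algorithm~\ref{alg: propose}.
Whatever the score is, stalled sets are exponentially rare.

\begin{theorem}
\label{thm: few stalled}
For every decomposable score, the number of stalled sets is at most $2^p\exp(-\theta p/(2D))$.
\end{theorem}

Our search will keep the stalled sets.
Along a topological order of a sparse DAG, any other set containing $C$ has linearly many ready nodes, which may be added in any order.
To make use of this freedom we need a second rare family.
A \emph{segment} is a nonempty set of the form $[j]$ or $[p]\setminus[j]$.

\begin{definition}[Skewed set]
\label{def: skewed}
A set $A\subseteq[p]$ is \emph{skewed} if $\bigl||A\cap I|-|I|/2\bigr|\geq h/2$ for some segment $I$.
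We let $\FF_{k,d}$ consist of the skewed sets, the stalled sets, and the sets obtained by adding one node to a stalled set.
\end{definition}

\begin{proposition}
\label{prop: size}
For every decomposable score, $|\FF_{k,d}|\leq9p\,2^{(1-\varepsilon)p}$.
\end{proposition}

\begin{proof}
There are fewer than $2p$ segments.
By Hoeffding's inequality, a uniformly random set is skewed with probability at most $4p\exp(-h^2/(2p))$.
Since $\lfloor x\rfloor^2\geq x^2/2-1$ for all $x\geq0$, this is at most
\[
4p\,e^{1/2}\exp\Bigl(-\frac{\theta^4p}{1024k^2}\Bigr)\leq7p\,e^{-\varepsilon p}.
\]
Next, $\theta/(2D)=2^{-2k-9}/(kd)\geq\varepsilon$.
By Theorem~\ref{thm: few stalled}, the other members of $\FF_{k,d}$ number at most $(p+1)2^pe^{-\varepsilon p}$.
Adding the two bounds proves the claim.
\end{proof}

Although it is small, this one family serves for all sparse graphs at once.

\begin{theorem}
\label{thm: crossing}
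For every admissible $(k,d)$-sparse DAG $\GG$, the family $\FF_{k,d}$ contains a chain of value at least $s(\GG)$.
\end{theorem}

\begin{algorithm}[t]
\caption{Pruned exact search}
\label{alg: main}
\raggedright
\textbf{Input:} A decomposable score and integers $k,d\geq1$.\\
\textbf{Output:} An admissible DAG $\HH$.
\begin{algorithmic}
\State Find a chain $A_0\subset\dots\subset A_p$ of maximum value in $\FF_{k,d}$ by Lemma~\ref{lem: dp}
\For{$t=1,\dots,p$}
  \State Give the node of $A_t\setminus A_{t-1}$ its best listed parent set inside $A_{t-1}$
\EndFor
\State \Return the resulting DAG $\HH$
\end{algorithmic}
\end{algorithm}

We can now state the main result.

\begin{theorem}
\label{thm: main}
Let $k,d\geq1$ and $\varepsilon=2^{-4k-22}/(k^2d)$.
For every decomposable score, Algorithm~\ref{alg: main} runs in time $2^{(1-\varepsilon)p}\,mp^{O(1)}$ and returns an admissible DAG $\HH$ such that
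\[
s(\HH)\geq s(\GG)\quad\text{for every admissible $(k,d)$-sparse DAG $\GG$.}
\]
In particular, if some maximizer of $s$ is $(k,d)$-sparse, then $\HH$ maximizes $s$.
\end{theorem}

\begin{proof}
Membership in $\FF_{k,d}$ is tested by checking the segments and running Algorithm~\ref{alg: propose} at most $p+1$ times.
The family contains a chain, by Theorem~\ref{thm: crossing} applied to the empty graph.
The running time follows from Lemma~\ref{lem: dp} and Proposition~\ref{prop: size}, and the inequality from Theorem~\ref{thm: crossing}.
\end{proof}

The polynomial factor does not depend on $k$ or $d$, so both may grow with $p$.
For example, if $k$ is fixed and $m$ is polynomial, then the saving over $2^p$ is superpolynomial whenever $d=o(p/\log p)$.
For fixed degrees the theorem has the following geometric form.

\begin{corollary}
\label{cor: cim}
For every $d\geq 1$ there is an $\varepsilon_d>0$ with the following property.
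Given access to the coordinates of a vector $w$, one can find in deterministic time $O((2-\varepsilon_d)^p)$ a DAG $\HH$ such that $w^Tc_\HH\geq w^Tx$ for every graph $G$ of maximum degree at most $d$ and every $x\in\CIM_G$.
If $w$ attains its maximum over $\CIM_p$ on one of these faces, then it attains it at $c_\HH$.
\end{corollary}

\begin{proof}
List all parent sets of size at most $d$, with the local scores \eqref{eq: local}.
This takes polynomial time.
Every DAG of maximum degree at most $d$ is then admissible and $(d,d)$-sparse.
Theorem~\ref{thm: main} gives the inequality at the vertices of each $\CIM_G$, and linearity extends it to the whole face.
\end{proof}

\section{Consequences for Causal Discovery}
\label{sec: consequences}
The simulations in \cite{LRS} compare algorithms by how often they recover the true MEC.
By this measure, pruning loses nothing against exhaustive search when the true graph is sparse.
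Recall that a score is \emph{score equivalent} if it is constant on each MEC, as the BIC is.

\begin{corollary}
\label{cor: recovery}
Let $s$ be decomposable and score equivalent, and let $\GG^\ast$ be an admissible $(k,d)$-sparse DAG.
If every admissible maximizer of $s$ is Markov equivalent to $\GG^\ast$, then so is the output of Algorithm~\ref{alg: main}.
\end{corollary}

\begin{proof}
By score equivalence $\GG^\ast$ is a maximizer, so by Theorem~\ref{thm: main} the output is one too.
\end{proof}

This holds for each individual data set, at any sample size and with or without faithfulness.
More generally, the output always satisfies $s(\HH)\geq s(\GG^\ast)$.
Any bound on the error of the global optimum that uses only this inequality therefore applies to $\HH$.

The true graphs in \cite{LRS} are drawn from the Erd\H{o}s--R\'enyi model.
Their maximum degree grows with $p$ even when the expected degree is fixed, but they are still sparse in our sense.

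\begin{proposition}
\label{prop: er}
Fix $c>0$.
Let $\GG^\ast$ be obtained by joining each pair of nodes independently with probability $c/(p-1)$ and orienting the edges along any linear order.
There is a constant $k=k(c)$ such that, with probability tending to $1$ as $p\to\infty$, the DAG $\GG^\ast$ is $(k,k)$-sparse and has maximum degree at most $\log_2p$.
\end{proposition}

\begin{proof}
Choose $k\geq 1$ with $2(k+2)c^{k+1}/(k+1)!\leq2^{-k-5}$.
Let $N$ be the number of stars with $k+1$ edges in the skeleton, not necessarily induced, and let $X$ be the union of their node sets.
A node of degree greater than $k$ lies in $X$, and so do all its neighbors.
Hence (1) and (2) of Definition~\ref{def: sparse} hold with $d=k$ and $C=\emptyset$.

We have $\mathbb{E}N\leq pc^{k+1}/(k+1)!$.
Stars with no common edge occur independently.
Two stars with a common edge have a connected union, with some bounded number $v$ of nodes and at least $v-1$ edges.
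Such pairs contribute $O(p^v\cdot p^{-(v-1)})=O(p)$ to the variance of $N$.
By Chebyshev's inequality, with probability tending to $1$ we have $N\leq2pc^{k+1}/(k+1)!$, and then $|X|\leq(k+2)N\leq2^{-k-5}p$.
Finally, some node has degree at least $r$ with probability at most $pc^r/r!$, which tends to $0$ for $r=\lceil\log_2p\rceil$.
\end{proof}

Listing all parent sets of size at most $\log_2p$ gives $m=2^{O(\log^2p)}$.
So for each $c$ there is an $\varepsilon_c>0$ such that, for almost every such graph and for all data, Algorithm~\ref{alg: main} matches or exceeds the score of the true graph in time $O((2-\varepsilon_c)^p)$.

Memory is often the limiting resource in exact search.
Parviainen and Koivisto \cite{PK09} used the recurrence of Gurevich and Shelah \cite{GS87} to obtain time $4^pp^{O(1)}$ in polynomial space.
The family $\FF_{k,d}$ lowers this base as well.

\begin{corollary}
\label{cor: space}
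A DAG with the guarantee of Theorem~\ref{thm: main} can be found in time $2^{(2-\varepsilon)p}\,mp^{O(1)}$ and space $mp^{O(1)}$.
\end{corollary}

\begin{proof}
For $A\subset B$ let $\val(A,B)$ be the largest value gained by adding the nodes of $B\setminus A$ to $A$ one at a time, and put $q=|B\setminus A|$.
If $q\geq2$, then $\val(A,B)$ is the maximum of $\val(A,M)+\val(M,B)$ over all $A\subset M\subset B$ with $|M\setminus A|=\lfloor q/2\rfloor$.
Evaluating this recursively, together with an optimal order, takes time $4^qmp^{O(1)}$ and space $mp^{O(1)}$.
Now run through all sets $A$ of size $\lfloor p/2\rfloor$, and compute $\val(\emptyset,A)+\val(A,[p])$ only when $A\in\FF_{k,d}$.
Each computation costs $2^pmp^{O(1)}$.
Proposition~\ref{prop: size} gives the total time, and Theorem~\ref{thm: crossing} gives the guarantee.
\end{proof}

\section{Discussion}
\label{sec: discussion}
A hybrid algorithm chooses one face $\CIM_G$ and searches inside it.
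We have shown that one can compete with all faces of bounded degree simultaneously, for any objective, in exponentially less time than $2^p$.
The saving comes from greedy moves that need not all be correct.
Sparsity ensures that few of them are wrong, and the dynamic program chooses among them.

The result has two limitations.
First, it is asymptotic.
We have not optimized $\varepsilon$, and its present value gives no speedup at practical sizes.
Second, the output need not itself be sparse.
If a denser admissible graph scores higher than all sparse ones, the algorithm may return it, and it does not certify whether its output is a global optimum.

We have not settled whether the base $2$ can be lowered for every fixed in-degree with no condition on out-degrees.
Theorem~\ref{thm: main} locates the remaining difficulty.
Suppose that an optimal DAG has in-degree at most $k$ and is not $(k,d)$-sparse.
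Then in every topological order, more than $2^{-k-5}p$ nodes have a parent that comes after position $p/3$ and has more than $d$ children.
These nodes are right to wait for a popular parent, so banning it is unsafe.
It would also be interesting to know whether $\varepsilon$ can be made inverse polynomial in $k$.

\appendix

\section{Proofs of Theorems~\ref{thm: few stalled} and~\ref{thm: crossing}}
\label{sec: proofs}

\subsection*{Proof of Theorem~\ref{thm: few stalled}}
If the proposals did not depend on $A$, we could use the known tail bounds for families of events in which each random bit is read a bounded number of times \cite{F92, GLSS15}.
We apply H\"older's inequality one bit at a time, in a way that allows the events to be chosen adaptively.

Choose $A\subseteq[p]$ uniformly at random.
Run Algorithm~\ref{alg: propose}, and reveal whether $j\in A$ only at the moment when $j$ is inspected.
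The loop needs no other information about $A$.
After the loop, reveal the remaining nodes one by one.
Given the history, each newly revealed node lies in $A$ with probability $1/2$.

Once $P_i$ has been chosen, let $y_i$ be the conditional probability, given the history so far, that $i\notin A$ and $P_i\subseteq A$.
Let $\pi_i$ be the value of $y_i$ at the moment when $P_i$ is chosen.
At that moment $i$ is unrevealed.
Moreover every revealed member of $P_i$ lies in $A$, because $P_i$ avoids the banned nodes.
Hence
\begin{equation}
\label{eq: pi}
\pi_i\geq2^{-k-1}=4\theta.
\end{equation}
Consider the potential
\[
\Phi\coloneqq\prod_i\left(\frac{1-y_i/2}{1-\pi_i/2}\right)^{1/(D+1)},
\]
where the product is over the proposals made so far.
Initially $\Phi=1$, and a new proposal contributes a factor $1$.

Suppose that a node $j$ is revealed.
This can change $y_i$ only if $i=j$ or $j\in P_i$.
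Every proposal made so far that contains $j$ has been counted in $\ell(j)$, and $\ell(j)\leq D$.
So the set $J$ of such proposals $i$ has at most $D+1$ members.
Write $y_i'$ for the new values, so that $\mathbb{E}y_i'=y_i$ given the history.
H\"older's inequality for $D+1$ factors, padded with constant factors if necessary, gives
\[
\mathbb{E}\prod_{i\in J}(1-y_i'/2)^{1/(D+1)}
\leq\prod_{i\in J}\bigl(\mathbb{E}(1-y_i'/2)\bigr)^{1/(D+1)}
=\prod_{i\in J}(1-y_i/2)^{1/(D+1)},
\]
with all expectations conditional on the history.
Thus $\Phi$ is a supermartingale, and its final value $\Phi^\ast$ satisfies $\mathbb{E}\Phi^\ast\leq1$.

At the end, $y_i=1$ for $i\in R(A)$ and $y_i=0$ for the other proposals.
Every node that is never inspected makes a proposal.
By \eqref{eq: loads} there are therefore at least $(1-\theta/4)p\geq63p/64$ proposals.
Using \eqref{eq: pi} and $1-x\leq e^{-x}$, we get
\[
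(\Phi^\ast)^{D+1}
\geq2^{-|R(A)|}\exp\Bigl(\sum_i\pi_i/2\Bigr)
\geq2^{-|R(A)|}\exp\Bigl(\frac{63}{32}\theta p\Bigr).
\]
If $A$ is stalled, then $|R(A)|<2\theta p$.
As $63/32-2\ln2>0.58$ and $D\geq64$, it follows that
\[
\Phi^\ast>\exp\Bigl(\frac{0.58\,\theta p}{D+1}\Bigr)\geq\exp\Bigl(\frac{\theta p}{2D}\Bigr).
\]
By Markov's inequality, this has probability at most $\exp(-\theta p/(2D))$.
\hfill\qed

\medskip
The second proof uses the fact that $R(A)$ grows slowly when uninspected nodes of small load are added to $A$.

\begin{lemma}
\label{lem: stable}
Let $Q$ and $\ell$ be the final inspected set and loads when Algorithm~\ref{alg: propose} is run on $A$.
If $S\cap Q=\emptyset$, then
\[
|R(A\cup S)|\leq|R(A)|+\sum_{j\in S}\ell(j).
\]
\end{lemma}

\begin{proof}
The sets $A$ and $A\cup S$ agree on $Q$, so the two runs make the same inspections and the same proposals.
If $i\in R(A\cup S)\setminus R(A)$, then $P_i$ meets $S$.
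A node $j\notin Q$ lies in exactly $\ell(j)$ proposals.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm: crossing}}
Let $C$ be as in Definition~\ref{def: sparse}.
Choose a topological order $v_1,\dots,v_p$ of $\GG$ that begins with $C$, and put $A_t\coloneqq\{v_1,\dots,v_t\}$.
Readiness is always with respect to $\GG$.
It suffices to find a chain in $\FF_{k,d}$ that adds a ready node at every step.

If $h=0$, then every set is skewed and the chain $(A_t)$ will do.
Assume $h\geq1$, and put
\[
a\coloneqq\lfloor p/2\rfloor-h,\qquad b\coloneqq\lfloor p/2\rfloor+h.
\]
Every set of size at most $a$ or at least $b$ is skewed, as witnessed by the segment $[p]$.
So only the sizes between $a$ and $b$ need attention.
By \eqref{eq: parameters} we have $1\leq h\leq p/4096$.
Hence $a\geq p/3$, and $A_t\supseteq C$ for all $t\geq a$.
We also note that
\begin{equation}
\label{eq: h}
2h\leq\frac{\theta^2p}{8k}\leq\frac{\theta p}{8}.
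\end{equation}

Call $t\in\{a,\dots,b\}$ \emph{rich} if at least $\theta p/2$ nodes are ready for $A_t$.
By Proposition~\ref{prop: ready},
\begin{equation}
\label{eq: poor}
|R(A_t)|<\theta p\quad\text{if $t\in\{a,\dots,b\}$ is not rich,}
\end{equation}
and in particular $A_t$ is then stalled.
If no index is rich, the chain $(A_t)$ lies in $\FF_{k,d}$ and we are done.

Otherwise let $t$ be the smallest rich index.
We will find a set $S$ of $2h$ nodes, all ready for $A_t$, such that
\begin{equation}
\label{eq: goal}
A_t\cup S'\in\FF_{k,d}\quad\text{for every }S'\subseteq S.
\end{equation}
This is enough.
Follow $A_0,\dots,A_t$, then add the nodes of $S$ one at a time, and then add the remaining nodes in the order $v_1,\dots,v_p$.
Each node is ready when it is added, either because it belongs to $S$ or because all its parents are present.
The sets before $A_t$ have size at most $a$ or are stalled by \eqref{eq: poor}.
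The sets from $A_t$ to $A_t\cup S$ are covered by \eqref{eq: goal}.
All later sets have size at least $a+2h=b$.

\smallskip
\noindent\textbf{Case I, $t=a$:}
By \eqref{eq: h}, at least $4h$ nodes are ready for $A_a$.
We can therefore split $[p]$ into two segments $I_1$ and $I_2$, each containing at least $2h$ of them.
We have
\[
\Bigl(|A_a\cap I_1|-\frac{|I_1|}2\Bigr)+\Bigl(|A_a\cap I_2|-\frac{|I_2|}2\Bigr)=a-\frac p2\leq-h,
\]
so one of the two terms, say the first, is at most $-h/2$.
Let $S$ consist of $2h$ ready nodes from $I_2$.
Adding nodes of $S$ does not change the intersection with $I_1$.
Hence every set $A_a\cup S'$ is skewed, which proves \eqref{eq: goal}.

\smallskip
\noindent\textbf{Case II, $t>a$:}
Put $B\coloneqq A_{t-1}$.
Then $|R(B)|<\theta p$ by \eqref{eq: poor}.
Let $Q$ and $\ell$ be the final inspected set and loads of the run on $B$.
By \eqref{eq: loads}, at most $\theta p/4$ nodes lie in $Q$, and at most $\theta p/8$ nodes have load greater than $8k/\theta$.
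Since $t$ is rich, at least $\theta p/8$ nodes are ready for $A_t$, lie outside $Q$, and have load at most $8k/\theta$.
By \eqref{eq: h} we can let $S$ consist of $2h$ of them.
For $S'\subseteq S$, Lemma~\ref{lem: stable} and \eqref{eq: h} give
\[
|R(B\cup S')|<\theta p+2h\cdot\frac{8k}{\theta}\leq2\theta p.
\]
Thus $B\cup S'$ is stalled.
The set $A_t\cup S'$ is obtained from it by adding the single node $v_t$, so it belongs to $\FF_{k,d}$.
This proves \eqref{eq: goal} and completes the proof.
\hfill\qed

\end{document}
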